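\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Problem}[theorem]{Problem}
\newtheorem{Conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Pair correlation of dilated integer sequences]
{Limit laws and zero-one laws for the pair correlation of dilated integer sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)$ be an arbitrary sequence of distinct integers and put
\[
R_N(s,\alpha)=\frac1N\#\Big\{m\neq n\leq N:\|(a_m-a_n)\alpha\|\leq\frac sN\Big\}.
\]
We determine which limits $R_N$ can have on a set of $\alpha$ of positive
measure: only the Poisson law $2s$ occurs. This follows from a tail estimate
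for $R_N$ that is uniform over all finite sets of integers. We then study the
zero-one problem for the Poissonian property. If the property holds almost
everywhere on one interval, then it holds almost everywhere. If it holds on any
set of positive measure, then $R_N(s,\cdot)\to2s$ in $L^1$ of the whole circle.
No assumption on growth or additive energy is made. We do not obtain almost
everywhere convergence from an arbitrary set of positive measure, but we show
that this statement is equivalent to the integrability of a function which we
prove to be finite almost everywhere.
\end{abstract}

\maketitle

\section{Introduction to the metric Poissonian property}

The following conventions are in force everywhere below:
\begin{itemize}
\item $p$ is a prime, and $h,k,n\in\N=\{1,2,\dots\}$,
\item $\T=\R/\Z$ carries the Lebesgue measure $\lambda$,
\item $\|u\|$ is the distance from $u$ to $\Z$, $e(u)=e^{2\pi iu}$ and $u_+=\max\{u,0\}$,
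\item $[p_1,\dots,p_j]$ is the least common multiple,
\item the constants in $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript says otherwise.
\end{itemize}

We first recall the metric theory of pair correlation and formulate two
problems. The results on each of them are then stated in turn.

\subsection{Metric Poissonian property}

For a set $A$ of $N$ integers, $s>0$ and $\alpha\in\T$, let
\[
R_A(s,\alpha)=\frac1N\#\Big\{(a,b)\in A^2:a\neq b,\ \|(a-b)\alpha\|\leq\frac sN\Big\}.
\]
Given a sequence $(a_n)$ of distinct integers, a subscript $N$ will refer to the
set $\{a_1,\dots,a_N\}$. The \emph{Poissonian set} of the sequence is
\[
G=\{\alpha\in\T:\lim_{N\to\infty}R_N(s,\alpha)=2s\ \mbox{for every}\ s>0\},
\]
and the sequence is \emph{metric Poissonian} if $\lambda(G)=1$.

Rudnick and Sarnak (\cite{RS}) proved that $(n^d)$ is metric Poissonian for
$d\geq2$, and Rudnick and Zaharescu (\cite{RZ}) did the same for lacunary
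sequences. The general theory is phrased in terms of the additive energy $E_N$,
the number of solutions of $a+b=c+d$ in $\{a_1,\dots,a_N\}$. Aistleitner,
Larcher and Lewko (\cite{ALL}) showed that $E_N\ll N^{3-\epsilon}$ is
sufficient. After work of Bloom, Chow, Gafni and Walker (\cite{BCGW}), Bloom and
Walker (\cite{BW}) relaxed this to $E_N\ll N^3(\log N)^{-C}$ for a large constant
$C$. In the other direction, Bourgain (\cite[Appendix]{ALL}) proved
$\lambda(G)<1$ when $\limsup E_N/N^3>0$, and Larcher and Stockinger (\cite{LS})
proved that $G$ is then empty. The primes are not metric Poissonian
(\cite{Walker}), and no Khintchine type threshold for $E_N$ exists (\cite{ALT}).
We refer to \cite{TZZ} for a recent account of the remaining gap.

These results all concern sequences satisfying some extra hypothesis. The next
two questions concern every sequence, and to our knowledge neither has been
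answered.

\begin{Problem}\label{limit problem}
Can $R_N(s,\alpha)$ converge to a limit other than $2s$ on a set of $\alpha$ of
positive measure? For instance, can the dilates of an integer sequence show the
level repulsion of random matrix theory?
\end{Problem}

\begin{Conjecture}\label{zero one}
For every sequence of distinct integers, $\lambda(G)\in\{0,1\}$.
\end{Conjecture}

Conjecture \ref{zero one} is the analogue of the zero-one laws of Cassels
(\cite{Cassels}) and Gallagher (\cite{Gallagher}) in Diophantine approximation.
It differs from the zero-one laws of Borda (\cite{Borda}), in which $\alpha$ is
fixed and the sequence is random.

\subsection{Limit laws}

Problem \ref{limit problem} is settled in the negative by

\begin{theorem}\label{rigidity}
Let $A_1,A_2,\dots$ be finite sets of integers with $\#A_j\to\infty$. Then for
almost every $\alpha$ and every $s>0$,
\begin{equation}\label{sandwich}
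\liminf_{j\to\infty}R_{A_j}(s,\alpha)\leq2s\leq\limsup_{j\to\infty}R_{A_j}(s,\alpha).
\end{equation}
In particular, for almost every $\alpha$ the limit equals $2s$ whenever it exists.
\end{theorem}

The content of (\ref{sandwich}) lies in the second inequality. We have
\begin{equation}\label{mean R}
\int_\T R_A(s,\alpha)\,d\alpha=2s\Big(1-\frac1N\Big)\qquad(N\geq2s),
\end{equation}
but a part of this mean might be carried by sets of vanishing measure. For
general sums of indicators of the sets $\{\|d\alpha\|\leq\delta\}$ this does
happen: it is the mechanism of the counterexample of Duffin and Schaeffer
(\cite{DS}). The variance estimates of \cite{ALL,BW} exclude it only when the
energy is small. We show that it never happens for pair correlation functions.

\begin{theorem}\label{UI}
For every $s>0$, every non-empty finite set $A\subset\Z$ and every $M\geq2$,
\[
\int_\T\big(R_A(s,\alpha)-M\big)_+\,d\alpha\ll_s(\log M)^{-1/7}.
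\]
\end{theorem}

\subsection{Zero-one laws}

The usual proof of a zero-one law starts from invariance under
$\alpha\mapsto k\alpha$. No such invariance of $G$ is apparent, since $R_N(s,k\alpha)$
also counts the pairs with $(a_m-a_n)\alpha$ close to $1/k,\dots,(k-1)/k$. We
nevertheless have the following two results for every sequence of distinct
integers.

\begin{theorem}\label{mean law}
If $\lambda(G)>0$, then $\int_\T|R_N(s,\alpha)-2s|\,d\alpha\to0$ for every $s>0$.
\end{theorem}

\begin{theorem}\label{interval law}
If almost every point of some non-empty open interval belongs to $G$, then
$\lambda(G)=1$.
\end{theorem}

So the complement of $G$ is either null or of positive measure in every
interval. Both theorems fail for sequences of real numbers, see Remark
\ref{real}.

These results fall short of Conjecture \ref{zero one}, which we do not prove.
We can however say exactly what is missing. For a set $A$ of $N$ integers and
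$x>0$, define the form factor and its average by
\[
F_A(\theta)=\frac1N\Big|\sum_{a\in A}e(a\theta)\Big|^2,\qquad
V_A(x,\alpha)=\frac2{xN}\sum_{h=1}^{\infty}\Big(1-\frac h{xN}\Big)_+F_A(h\alpha),
\]
and for a sequence $(a_n)$ put
\[
U(\alpha)=\sup_{x>0}\ \limsup_{N\to\infty}V_N(x,\alpha).
\]
We will see that $U=1$ on $G$.

\begin{Conjecture}\label{integrable}
If $\lambda(G)>0$, then $U\in L^1(\T)$.
\end{Conjecture}

\begin{theorem}\label{equivalence}
Suppose $\lambda(G)>0$. Then $U$ is finite almost everywhere, and $\lambda(G)=1$
if and only if $U\in L^1(\T)$. Hence Conjectures \ref{zero one} and
\ref{integrable} are equivalent.
\end{theorem}

\subsection{Averaging over primes}

All the proofs compare $V_A(x,\alpha)$ with an average of $V_A(x/p,p\alpha)$ over
primes $p$. This is possible because most integers $h$ have about the expected
number of prime factors in a given set. Using the Tur\'an-Kubilius inequality in
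this way is a standard device of multiplicative number theory, see K\'atai
(\cite{Katai}) and Elliott (\cite{Elliott}). The passage from pair correlation to
the non-negative function $F_A$ is also standard (see e.g.
\cite{Marklof,Steinerberger}), and the lower bound in (\ref{lower}) below is a
form of the Cassels-Montgomery inequality (\cite[Chap. 5]{Montgomery}).

Two observations make these tools effective here. First, at most $1/x$ of the
mean of $V_A(x,\cdot)$ can escape to infinity, and averaging over primes carries
this information from large $x$ to any fixed $x$. Second, the lower limit of $V_N$
behaves like a superharmonic function for the maps $\alpha\mapsto p\alpha$, and so
obeys a minimum principle.

The remaining sections have the following roles:
\begin{itemize}
\item Section \ref{prelim} collects the properties of $V_A$ and the facts on prime factors.
\item Section \ref{limits} contains the proofs of Theorems \ref{UI} and \ref{rigidity}.
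\item Section \ref{law1} treats Theorem \ref{mean law}, and Section \ref{law2} treats
Theorems \ref{equivalence} and \ref{interval law}.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Form factor}

Fix a set $A$ of $N$ integers and drop it from the notation. For $x>0$ write
$H=xN$, and let $\nu_{x,\alpha}$ be the non-negative measure on $\N$ given by
\[
\nu_{x,\alpha}(\{h\})=\frac2H\Big(1-\frac hH\Big)_+F(h\alpha).
\]
Its total mass is $V(x,\alpha)$. For every $B\subset\N$ the function
$x\mapsto x\,\nu_{x,\alpha}(B)$ is non-decreasing. So the suprema and infima over $x$,
and the conditions ``for all $x$'', that occur in this paper may be restricted to
rational $x$, which takes care of measurability. Directly from the definition,
\begin{equation}\label{scaling}
\nu_{x,\alpha}(kB)=\frac1k\,\nu_{x/k,\,k\alpha}(B)\qquad(B\subset\N).
\end{equation}
In particular,
\begin{equation}\label{lift}
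V(x,k\alpha)\leq kV(kx,\alpha).
\end{equation}
As $A$ consists of distinct integers, $\int_\T F(h\alpha)\,d\alpha=1$ for every $h$.
Therefore
\begin{equation}\label{first moment}
\int_\T V(x,\alpha)\,d\alpha\leq1,\qquad
\int_\T\Big(\int\phi\,d\nu_{x,\alpha}\Big)d\alpha\leq\frac2H\sum_{h\leq H}\phi(h)
\end{equation}
for any $\phi:\N\to[0,\infty)$.

Let $g(u)=(\sin\pi u/\pi u)^2$, whose Fourier transform is $(1-|\xi|)_+$, and
consider the even measure on $\R$
\[
\rho=\frac1N\sum_{a,b\in A}\ \sum_{l\in\Z}\delta_{N((a-b)\alpha+l)}.
\]
Poisson summation gives
$\sum_{l\in\Z}g(H(\theta+l))=\frac1H\sum_{l\in\Z}(1-|l|/H)_+e(l\theta)$.
Since $F$ is even and $F(0)=N$, we obtain
\begin{equation}\label{poisson}
\int_\R g(xu)\,d\rho(u)=V(x,\alpha)+\frac1x.
\end{equation}
The terms with $a=b$, $l=0$ contribute $1$ to the integral, and $g\geq4/\pi^2>1/3$
on $[-\frac12,\frac12]$. Thus
\begin{equation}\label{lower}
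V(x,\alpha)\geq1-\frac1x,\qquad R(s,\alpha)\leq3V\Big(\frac1{2s},\alpha\Big)+6s.
\end{equation}
The first of these bounds and (\ref{first moment}) give
\begin{equation}\label{large x}
\int_\T(V(x,\alpha)-1)_+\,d\alpha\leq\int_\T\Big(V(x,\alpha)-1+\frac1x\Big)d\alpha\leq\frac1x.
\end{equation}

The next criterion is of a familiar kind. We prove it in the form we need.

\begin{lemma}\label{criterion}
Let $\#A_j\to\infty$ and fix $\alpha$. Then $R_{A_j}(s,\alpha)\to2s$ for all $s>0$ if
and only if $V_{A_j}(x,\alpha)\to1$ for all $x>0$.
\end{lemma}

\begin{proof}
For $l\in\Z/N\Z$ let $c_l$ be the number of $a\in A$ with
$a\alpha\in[\frac lN,\frac{l+1}N)$ modulo one. For every integer $i$, the
Cauchy-Schwarz inequality gives
\[
\rho([i,i+1))\leq\frac1N\sum_lc_l(c_{l+i}+c_{l+i+1})\leq\frac2N\sum_lc_l^2\leq2\rho([-1,1]).
\]
Let $\rho_j$ be the measure attached to $A_j$. As $g(u)\ll(1+u^2)^{-1}$, we may pass
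to the limit in (\ref{poisson}) along any subsequence on which $\rho_j([-1,1])$ is
bounded and $\rho_j$ converges vaguely.

We have $\rho([-s,s])=1+R(s,\alpha)$ for $s<N/2$. So the first condition of the
lemma says that $\rho_j\to\delta_0+du$ vaguely. It implies the second, because
$g(0)=\int g=1$.

Now assume the second condition. By (\ref{poisson}) with $x=\frac12$, the numbers
$\rho_j([-1,1])$ are bounded. Let $\rho_\infty$ be any subsequential vague limit. Then
\[
\Psi(x):=\int_\R x^2g(xu)\,d\rho_\infty(u)=x^2+|x|\qquad(x\in\R).
\]
An elementary trigonometric identity gives, for $t>0$,
\[
\Psi(x+t)+\Psi(x-t)-2\Psi(x)=2t^2\int_\R\cos(2\pi xu)\,g(tu)\,d\rho_\infty(u).
\]
So $\Psi$ determines the finite even measure $g(tu)\,d\rho_\infty(u)$, and hence it
determines $\rho_\infty$ on $(-1/t,1/t)$, for every $t$. The measure $\delta_0+du$ has
the same function $\Psi$. Therefore $\rho_\infty=\delta_0+du$.
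\end{proof}

\subsection{Prime factors}

For a non-empty finite set $P$ of primes, put
\[
L=\sum_{p\in P}\frac1p,\qquad w_p=\frac1{pL},\qquad
\omega(h)=\#\{p\in P:p|h\},\qquad Y(h)=\frac{\omega(h)}L.
\]
The weights $w_p$ add up to one. Since $\sum1/p$ diverges, $\min P$ and $L$ can be
made large at the same time. By (\ref{scaling}),
\begin{equation}\label{average}
\int Y\,d\nu_{x,\alpha}=\sum_{p\in P}w_pV\Big(\frac xp,p\alpha\Big).
\end{equation}
We need three forms of the fact that $Y$ is usually close to one.

First, by the Chinese remainder theorem the periodic function $Y$ has mean $1$
and variance at most $1/L$. So
\begin{equation}\label{turan}
\lim_{H\to\infty}\frac1H\sum_{h\leq H}|Y(h)-1|\leq L^{-1/2}.
\end{equation}

Second, if $L\geq j^2$, then
\begin{equation}\label{moments}
\frac1{L^j}\sum_{p_1,\dots,p_j\in P}\frac1{[p_1,\dots,p_j]}
\leq\prod_{i=0}^{j-1}\Big(1+\frac iL\Big)\leq2.
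\end{equation}
Indeed, $p_{i+1}$ either repeats one of $p_1,\dots,p_i$ or multiplies their least
common multiple by $p_{i+1}$.

Third, suppose $\max P\leq H$. The standard upper bound for sums of non-negative
multiplicative functions (\cite[Thm. 01]{HT}) and Mertens' theorem give
\[
\sum_{h\leq H}t^{\omega(h)}\ll He^{(t-1)L}\qquad(t=\tfrac12,\ t=2).
\]
If $L\geq1$, then $1_{\{Y<1/2\}}\leq2^{L/2-\omega}$ and $(Y-2)_+\leq2^{\omega-2L}$. Both
$(1-\log2)/2$ and $2\log2-1$ exceed $0.15$. So for $\max P\leq H$ and $L\geq1$,
\begin{equation}\label{deviation}
\sum_{h\leq H}\Big(1_{\{Y(h)<1/2\}}+(Y(h)-2)_+\Big)\ll He^{-0.15L}.
\end{equation}

\subsection{Mixing}

The maps $\alpha\mapsto k\alpha$ preserve $\lambda$. By Fej\'er's lemma, for
$f\in L^1(\T)$ and measurable $J\subset\T$,
\begin{equation}\label{mixing}
\lim_{k\to\infty}\int_Jf(k\alpha)\,d\alpha=\lambda(J)\int_\T f.
\end{equation}
For trigonometric polynomials $f$ this is the Riemann-Lebesgue lemma, and the
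general case follows by approximation in $L^1$.

\section{Limit laws}\label{limits}

Here we prove the tail estimate and then deduce Theorem \ref{rigidity} from it.

\subsection{Proof of Theorem \ref{UI}}

Fix $A$ with $N$ elements and set
\[
T(x,M)=\int_\T(V(x,\alpha)-M)_+\,d\alpha.
\]
In the first two claims $P$ is any set of primes with $\max P\leq xN$ and $L\geq1$,
and $V_p$ stands for $V(x/p,p\alpha)$.

\medskip
\textsc{Claim 1}: For every $M>0$,
\[
T(x,2M)\leq2\sum_{p\in P}w_pT\Big(\frac xp,M\Big)+O(e^{-0.15L}).
\]

\textsc{Proof of Claim 1}: Integrate the inequality $1\leq2Y+1_{\{Y<1/2\}}$ against
$\nu_{x,\alpha}$. By (\ref{average}) and convexity,
\[
(V(x,\alpha)-2M)_+\leq2\sum_{p\in P}w_p(V_p-M)_++\nu_{x,\alpha}(\{Y<\tfrac12\}).
\]
It remains to integrate over $\alpha$ and to use (\ref{first moment}) and
(\ref{deviation}).

\medskip
\textsc{Claim 2}: If $M\geq2L\max P$, then
\[
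\sum_{p\in P}w_pT\Big(\frac xp,M\Big)\leq\frac2x+O(e^{-0.15L}).
\]

\textsc{Proof of Claim 2}: We have $w_pM\geq2$, and $u\mapsto(u-2)_+$ is
superadditive on $[0,\infty)$. Using also (\ref{average}) and $Y\leq2+(Y-2)_+$, we get
\begin{align*}
\sum_{p\in P}w_p(V_p-M)_+&\leq\sum_{p\in P}(w_pV_p-2)_+
\leq\Big(\int Y\,d\nu_{x,\alpha}-2\Big)_+\\
&\leq2(V(x,\alpha)-1)_++\int(Y-2)_+\,d\nu_{x,\alpha}.
\end{align*}
Integrate over $\alpha$ and apply (\ref{large x}), (\ref{first moment}) and
(\ref{deviation}).

\medskip
We will use Claim 1 at a fixed $x$ and Claim 2 at a much larger $x$. The two sums
over primes then involve nearly the same values of $x/p$, with comparable
weights.

\medskip
\textsc{Claim 3}: Let $x_0>0$, and let $K$ be an integer, larger than a suitable
absolute constant, with $2^K\leq x_0N$. Then
\[
T(x_0,8\cdot2^{3K})\ll_{x_0}K^{-1/7}.
\]

\textsc{Proof of Claim 3}: Put $b=\lceil\log_2K\rceil$, $x_1=2^bx_0$ and
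$M_0=2^{3K}$. For $b\leq j<K$ let $P_j$ be the set of primes in $(2^j,2^{j+1}]$ and
$P_j'$ the set of primes in $(2^{j+b-1},2^{j+b}]$. Let $P=\bigcup_jP_j$ and
$P'=\bigcup_jP_j'$, with associated quantities $L,w_p$ and $L',w'_{p'}$. By Mertens'
theorem both $L$ and $L'$ equal $\log(K/b)+O(1)$. Hence for large $K$,
\[
L\asymp L',\quad L,L'\geq1,\quad\max P\leq x_0N,\quad\max P'\leq x_1N,\quad
M_0\geq2L'\max P'.
\]
If $p\in P_j$ and $p'\in P_j'$, then $x_0/p\leq x_1/p'\leq4x_0/p$. As $xV(x,\alpha)$ is
non-decreasing in $x$, this gives $V(x_0/p,\cdot)\leq4V(x_1/p',\cdot)$, and so
\[
T\Big(\frac{x_0}p,4M_0\Big)\leq4T\Big(\frac{x_1}{p'},M_0\Big).
\]
Since $j+b\leq2j$, Chebyshev's estimates give
$\sum_{p\in P_j}1/p\asymp1/j\asymp\sum_{p'\in P_j'}1/p'$. Summing over $j$ and applying
Claim 2 with $x_1$ and $P'$, we find
\[
\sum_{p\in P}w_pT\Big(\frac{x_0}p,4M_0\Big)
\ll\sum_{p'\in P'}w'_{p'}T\Big(\frac{x_1}{p'},M_0\Big)
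\ll\frac1{x_0K}+\Big(\frac bK\Big)^{0.15}.
\]
Now Claim 1 with $x_0$ and $P$ proves Claim 3, because $0.15>1/7$.

\medskip
\textsc{Proof of Theorem \ref{UI}}: The mean of $R(s,\cdot)$ is at most $2s$, so we
may assume that $M$ is large in terms of $s$. Since $R<N$ everywhere, we may also
assume $M\leq N$. Take $x_0=1/(2s)$ and $K=\lfloor\frac14\log_2M\rfloor$. Then
$2^K\leq N^{1/4}\leq x_0N$ and $24\cdot2^{3K}+6s\leq M$. By (\ref{lower}) and Claim 3,
\[
\int_\T(R(s,\alpha)-M)_+\,d\alpha\leq3T(x_0,8\cdot2^{3K})\ll_s(\log M)^{-1/7},
\]
as required. \qed

\subsection{Proof of Theorem \ref{rigidity}}

Fix $s>0$, and write $f_j=R_{A_j}(s,\cdot)$ and $N_j=\#A_j$. We first show that
\begin{equation}\label{weak}
\lim_{j\to\infty}\int_Jf_j=2s\lambda(J)\qquad\mbox{for every measurable}\ J\subset\T.
\end{equation}
For $l\neq0$, the $l$-th Fourier coefficient of the indicator of
$\{\alpha:\|(a-b)\alpha\|\leq s/N_j\}$ vanishes unless $a-b$ divides $l$, and its modulus
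never exceeds $2s/N_j$. At most $2|l|N_j$ pairs $(a,b)$ satisfy this divisibility
condition. So $|\widehat{f_j}(l)|\leq4s|l|/N_j\to0$. Together with (\ref{mean R}) this
gives $\int f_j\psi\to2s\int\psi$ for every trigonometric polynomial $\psi$.

Let $\psi$ be a Fej\'er mean of $1_J$. Then $|\psi-1_J|\leq1$, and Theorem \ref{UI} gives
\[
\Big|\int_\T f_j\,(\psi-1_J)\Big|\leq M\|\psi-1_J\|_{L^1}+O_s\big((\log M)^{-1/7}\big)
\]
uniformly in $j$. Choosing first $M$ and then $\psi$ proves (\ref{weak}).

Suppose $\limsup f_j<2s$ on a set of positive measure. Then there are $\eta>0$ and a
set $J$ of positive measure such that $f_j\leq2s-\eta$ on $J$ for all large $j$. This
contradicts (\ref{weak}). The possibility $\liminf f_j>2s$ is excluded in the same
way. So outside one null set (\ref{sandwich}) holds for all rational $s$. It extends
to all $s>0$ because $R_{A_j}(s,\alpha)$ is non-decreasing in $s$. \qed

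\section{Zero-one laws (1)}\label{law1}

Our aim in this section is Theorem \ref{mean law}. Assume $\lambda(G)>0$, write
$G^c=\T\setminus G$, and define
\[
D_N(x,\alpha)=(1-V_N(x,\alpha))_+,\qquad
\theta=\sup_{x,J}\ \limsup_{N\to\infty}\frac1{\lambda(J)}\int_JD_N(x,\alpha)\,d\alpha.
\]
The supremum is over $x>0$ and sets $J\subset\T$ of positive measure. Both $D_N$ and
$\theta$ lie in $[0,1]$.

\medskip
\textsc{Claim 4}: $\theta=0$.

\textsc{Proof of Claim 4}: For every $x>0$ and every measurable $\psi:\T\to[0,1]$,
\begin{equation}\label{test}
\limsup_{N\to\infty}\int_\T\psi(\beta)D_N(x,\beta)\,d\beta\leq\theta\int_{G^c}\psi.
\end{equation}
Indeed, the integral over $G$ tends to zero by Lemma \ref{criterion} and dominated
convergence. For the integral over $G^c$, the bound follows from the definition of
$\theta$ when $\psi$ is simple, and by uniform approximation in general.

Fix $x$, $J$ and a finite set $P$ of primes. By (\ref{average}),
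\[
1-V_N(x,\alpha)=\sum_{p\in P}w_p\Big(1-V_N\Big(\frac xp,p\alpha\Big)\Big)+\int(Y-1)\,d\nu_{x,\alpha},
\]
and hence
\begin{equation}\label{subharmonic}
D_N(x,\alpha)\leq\sum_{p\in P}w_pD_N\Big(\frac xp,p\alpha\Big)+\int|Y-1|\,d\nu_{x,\alpha}.
\end{equation}
The function $\psi_p(\beta)=\frac1p\sum_{i=0}^{p-1}1_J(\frac{\beta+i}p)$ takes values in
$[0,1]$ and satisfies $\int_Jf(p\alpha)\,d\alpha=\int_\T\psi_pf$ for bounded measurable
$f$. We integrate (\ref{subharmonic}) over $J$, apply (\ref{test}) with $\psi=\psi_p$,
and bound the last term by (\ref{first moment}) and (\ref{turan}). The result is
\[
\limsup_{N\to\infty}\int_JD_N(x,\alpha)\,d\alpha
\leq\theta\sum_{p\in P}w_p\int_J1_{G^c}(p\alpha)\,d\alpha+\frac2{\sqrt L}.
\]
Now vary $P$ so that $\min P\to\infty$ and $L\to\infty$. By (\ref{mixing}) the right
hand side tends to $\theta\lambda(J)(1-\lambda(G))$. As $x$ and $J$ were arbitrary,
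$\theta\leq\theta(1-\lambda(G))$, and Claim 4 follows.

\medskip
\textsc{Proof of Theorem \ref{mean law}}: We have $|V_N-1|=2D_N+(V_N-1)$. So
(\ref{first moment}) and Claim 4 show that $V_N(x,\cdot)\to1$ in $L^1$ for each $x$.
Thus every sequence of values of $N$ tending to infinity has a subsequence along
which, for almost every $\alpha$, $V_N(x,\alpha)\to1$ for all rational $x$, and hence for
all $x$. Along this subsequence $R_N(s,\cdot)\to2s$ almost everywhere by Lemma
\ref{criterion}. By (\ref{mean R}) and Scheff\'e's lemma the convergence also holds
in $L^1$. Since the sequence of values of $N$ was arbitrary, the theorem follows. \qed

\section{Zero-one laws (2)}\label{law2}

We turn to almost everywhere convergence. The last term of (\ref{subharmonic}) is
small in mean, but we now need a bound valid for all large $N$ at once. The
function $U$ provides one, because it controls the high moments of $Y$ with
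respect to $\nu_{x,\alpha}$.

\subsection{A minimum principle}

Let $B$ be either $\N$, or $\N\setminus k\N$ for some $k\geq2$. Let $\delta\geq\frac12$ be the
density of $B$, and with $A=\{a_1,\dots,a_N\}$ put
\[
V_N^B(x,\alpha)=\frac{\nu_{x,\alpha}(B)}\delta,\qquad
G_B=\{\alpha:V_N^B(x,\alpha)\to1\ \mbox{for all}\ x>0\}.
\]
By Lemma \ref{criterion}, $G_\N=G$.

\begin{lemma}\label{minimum}
Suppose $U\in L^1(\T)$ and $\lambda(G_B)>0$. Then for almost every $\alpha$,
\[
v(\alpha):=\inf_{x>0}\ \liminf_{N\to\infty}V_N^B(x,\alpha)\geq1.
\]
\end{lemma}

\begin{proof}
Let $\eta>0$ and $j\in\N$. Let $P$ be a finite set of primes, all larger than $k$ in
the case $B\neq\N$. Then $B\cap p\N=pB$ for $p\in P$. By (\ref{scaling}) and the
inequality $Y\leq1+\eta+(1+\eta)^{1-j}Y^j$,
\begin{align*}
\sum_{p\in P}w_pV_N^B\Big(\frac xp,p\alpha\Big)&=\frac1\delta\int_BY\,d\nu_{x,\alpha}\\
&\leq(1+\eta)V_N^B(x,\alpha)+2(1+\eta)^{1-j}\int Y^j\,d\nu_{x,\alpha}.
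\end{align*}
Expanding $Y^j$ and using $\nu_{x,\alpha}(n\N)=V_N(x/n,n\alpha)/n$, we see that
\[
\limsup_{N\to\infty}\int Y^j\,d\nu_{x,\alpha}\leq
U_{P,j}(\alpha):=\frac1{L^j}\sum_{p_1,\dots,p_j\in P}
\frac{U([p_1,\dots,p_j]\alpha)}{[p_1,\dots,p_j]}.
\]
Take the lower limit in $N$ and then the infimum over $x$. This gives
\begin{equation}\label{superharmonic}
\sum_{p\in P}w_pv(p\alpha)\leq(1+\eta)v(\alpha)+2(1+\eta)^{1-j}U_{P,j}(\alpha).
\end{equation}

Let $m\geq0$ be the essential infimum of $v$, and suppose $m<1$. Since $v=1$ on $G_B$,
we have $v\geq m+(1-m)1_{G_B}$ almost everywhere. The set $J=\{v<m+\eta\}$ has positive
measure. Fix $j$ so large that $(1+\eta)^{1-j}\int U\leq\eta$. Now average
(\ref{superharmonic}) over $\alpha\in J$, and let $\min P\to\infty$ while keeping $L\geq j^2$.
Every $[p_1,\dots,p_j]$ is at least $\min P$. So by (\ref{mixing}) and (\ref{moments}),
the average of $U_{P,j}$ over $J$ is at most $2\int U+o(1)$. Applying (\ref{mixing}) on
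the left hand side as well, we arrive at
\[
m+(1-m)\lambda(G_B)\leq(1+\eta)(m+\eta)+4\eta.
\]
This is false for small $\eta$. Hence $m\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{equivalence}}

By Lemma \ref{criterion} we have $U=1$ on $G$. So (\ref{lift}) gives
\begin{equation}\label{U bound}
U\leq k\quad\mbox{on}\quad kG=\{k\alpha:\alpha\in G\}.
\end{equation}
Let $Z=\{U=\infty\}$. By (\ref{U bound}), $\int_G1_Z(k\alpha)\,d\alpha=0$ for every $k$.
Then (\ref{mixing}) gives $\lambda(G)\lambda(Z)=0$, so $U$ is finite almost everywhere.
If $\lambda(G)=1$, then $U=1$ almost everywhere, and $U$ is integrable.

Conversely, assume $U\in L^1(\T)$ and put $G_k=\{\alpha\in G:k\alpha\in G\}$. By
(\ref{mixing}),
\begin{equation}\label{square}
\lim_{k\to\infty}\lambda(G_k)=\lambda(G)^2>0.
\end{equation}
Fix any $k\geq2$ with $\lambda(G_k)>0$, and let $B=\N\setminus k\N$. By (\ref{scaling}),
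\begin{equation}\label{split}
V_N(x,\alpha)=\frac1kV_N\Big(\frac xk,k\alpha\Big)+\Big(1-\frac1k\Big)V_N^B(x,\alpha).
\end{equation}
This shows $G_k\subset G_B$. So Lemma \ref{minimum} applies both to $\N$ and to $B$.
For almost every $\alpha$ and all $x>0$ it gives
\[
\liminf_{N\to\infty}V_N\Big(\frac xk,k\alpha\Big)\geq1,\qquad
\liminf_{N\to\infty}V_N^B(x,\alpha)\geq1.
\]
If such an $\alpha$ lies in $G$, then the convex combination (\ref{split}) of these two
sequences tends to $1$. Therefore each of them tends to $1$, and $k\alpha\in G$ by Lemma
\ref{criterion}. We have shown that $\lambda(G_k)=\lambda(G)$ for all large $k$. By
(\ref{square}), $\lambda(G)=\lambda(G)^2$, and so $\lambda(G)=1$. \qed

\subsection{Proof of Theorem \ref{interval law}}

Suppose $G$ contains almost every point of an interval $I$, and choose
$k>1/\lambda(I)$. The map $\alpha\mapsto k\alpha$ sends $I$ onto $\T$ and null sets to null
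sets. So $kG$ has full measure, and $U\leq k$ almost everywhere by (\ref{U bound}).
Theorem \ref{equivalence} now gives $\lambda(G)=1$. \qed

\begin{remark}\label{real}
The integrality of the $a_n$ cannot be dropped. Let $a_1,a_2,\dots$ be independent
real random variables with density $g$, so that $\mathbb{E}\,e(\xi a_n)=(1-|\xi|)_+$. For
$|\alpha|\geq1$ the points $a_n\alpha$ are independent and uniform modulo one, and it is
well known that they are almost surely Poissonian. For $|\alpha|<1$, the term $h=1$ and
the law of large numbers give $\liminf V_N(x,\alpha)\geq2(1-|\alpha|)^2/x$ almost surely,
which exceeds $1$ for small $x$. Lemma \ref{criterion} does not use integrality. So by
Fubini's theorem there is a real sequence whose Poissonian set in $\R$ is
$\{|\alpha|\geq1\}$ up to a null set.
\end{remark}

\section{Further questions}

The main question left open is Conjecture \ref{integrable}. When $\lambda(G)>0$, our
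only bound for $U$ is $U(\beta)\leq\min\{k:\beta\in kG\}$, and we see no reason why this
minimum should be integrable for a general measurable set $G$. The proofs in
Section \ref{law2} use only that $F_A$ is non-negative and periodic. A proof of the
conjecture may have to use more about exponential sums.

We also do not expect the rate in Theorem \ref{UI} to be sharp.

\begin{Problem}
Is there an absolute constant $c>0$ such that
\[
\int_\T\big(R_A(s,\alpha)-M\big)_+\,d\alpha\ll_sM^{-c}
\]
for all finite $A\subset\Z$ and all $M\geq2$?
\end{Problem}

Finally, our arguments are confined to second order statistics.

\begin{Problem}
Suppose the distribution of the normalized gaps of $(a_n\alpha)_{n\leq N}$ modulo one
converges for a set of $\alpha$ of positive measure. Must the limit be exponential for
almost all of these $\alpha$?
\end{Problem}

\end{document}
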